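\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Calabi flow with Calabi symmetry]{Long-time existence of the Calabi flow \\ with Calabi symmetry up to codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Chen's long-time existence conjecture for the Calabi flow on threefolds with Calabi symmetry, without any smallness assumption on the initial metric.
In particular, the rotationally symmetric singularity recently found on \(\bbP^{10}\) has no counterpart on \(\bbP^3\).
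The result holds for admissible metrics on admissible projective bundles of any dimension, provided the two fixed submanifolds have complex codimension at most three.
If the Kähler class contains an extremal metric, the flow converges to it modulo automorphisms.
In codimension three the Calabi energy is supercritical.
We replace it by a scale invariant quantity, the Liouville energy of a normal complex line.
\end{abstract}

\maketitle

\section{Introduction}

The Calabi flow on a compact Kähler manifold is the fourth order equation
\[ \partial_t\omega = i\partial\bar\partial S(\omega), \]
where \(S\) is the scalar curvature.
It was introduced in \cite{Cal82} as a way of reaching extremal metrics.
Chen conjectured that it exists for all time from any smooth initial metric.
Donaldson \cite{Don04} proposed a picture of its behavior at infinity, in which the flow finds the extremal metric, modulo automorphisms, whenever there is one.

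The answer to Chen's conjecture turns out to depend on the dimension.
It is positive on curves \cite{Chr91,Che01}, and on surfaces by very recent work of Chen, Li, Wang and Zheng \cite{CLWZ}.
On the other hand, there is a \(U(10)\)-invariant metric on \(\bbP^{10}\) whose flow becomes singular in finite time at the isolated fixed point \cite{OAI}, and examples on \(\bbP^7\), due to Kitamura, are reported in \cite{CLWZ}.
The authors of \cite{CLWZ} ask what happens in the remaining dimensions.
Dimension three is the first of these.
It is also the first in which the Calabi energy \(\int S^2\) is supercritical: a concentration of curvature at a small scale costs arbitrarily little energy.

The singularity on \(\bbP^{10}\) arises within the Calabi ansatz.
We use the general form of this ansatz given in \cite{ACGT}, namely \emph{admissible metrics} on \emph{admissible manifolds} \(\bbP(V_0\oplus V_1)\to B\), where \(B\) is locally a product of constant scalar curvature Kähler manifolds.
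A circle acts on such a manifold with two fixed submanifolds, whose codimensions are the ranks of \(V_0\) and \(V_1\).
When both are hypersurfaces, Guan \cite{Gua07} proved long-time existence and convergence in classes containing an extremal metric, and Székelyhidi \cite{Sze09} proved long-time existence in all classes on a ruled surface.
We treat codimensions two and three as well.

\begin{thm}
\label{thm_flow}
Let \(X=\bbP(V_0\oplus V_1)\) be an admissible manifold, with \(V_0\) and \(V_1\) of rank at most three.
The Calabi flow starting from any admissible metric on \(X\) exists and is smooth for all time.
If the Kähler class contains an extremal metric, then the flow converges smoothly, modulo automorphisms of \(X\), to an extremal metric.
\end{thm}

The condition on the ranks is automatic if \(X\) is a threefold, and some condition of this kind is needed by \cite{OAI}.
To our knowledge, this is the first result that excludes, for large initial data, singularities of the Calabi flow at a point where the energy is supercritical.
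It does not decide Chen's conjecture for arbitrary metrics on threefolds, nor whether three is the optimal bound on the ranks.

On a Riemann surface, the Liouville energy decreases along the Calabi flow \cite{Che01}.
Our main observation is that, along the \(U(3)\)-invariant flow on \(\bbC^3\), the Liouville energy of a complex line through the origin still decreases, although that line does not evolve by its own Calabi flow.
This energy is scale invariant, and its dissipation is strong enough to give regularity.

Section~\ref{sec_recollections} reviews admissible metrics and the facts about the flow that we need.
In Section~\ref{sec_proof} we state the dissipation inequality, deduce Theorem~\ref{thm_flow} from it, and then prove it.
Section~\ref{sec_examples} applies the theorem to projective spaces, to some of their blow-ups, and to classes without extremal metrics.

\section{Recollections}
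\label{sec_recollections}

\subsection{Admissible manifolds and momentum profiles}

We follow \cite[Section~1]{ACGT}, with the momentum interval rescaled to \([0,1]\).
Let \(B\) be a compact Kähler manifold, possibly a point, covered by a product of constant scalar curvature Kähler manifolds \((B_j,\pm\omega_j)\) of dimensions \(d_j\).
Let \(V_0\) and \(V_1\) be projectively flat Hermitian holomorphic bundles on \(B\), of ranks \(n_0\) and \(n_1\), with
\(c_1(V_1)/n_1-c_1(V_0)/n_0=\sum_j[\omega_j/2\pi]\).
Then \(X=\bbP(V_0\oplus V_1)\) is called \emph{admissible}.
The group \(\bbC^*\) acts on \(X\) by scaling one summand.

Admissible metrics are those given by the Calabi ansatz for this action, and their Kähler classes are called admissible.
Fix such a class, and let \(\tau:X\to[0,1]\) denote the normalized moment map.
Up to the action of \(\bbC^*\), the admissible metrics in the class are parametrized by their \emph{profiles}.
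These are the functions \(\varphi\in C^\infty([0,1])\) which are positive on \((0,1)\) and satisfy
\begin{equation}
\label{eq_boundary}
\varphi(0)=\varphi(1)=0,\qquad \varphi_\tau(0)=1,\qquad \varphi_\tau(1)=-1.
\end{equation}
The Kähler potential is the Legendre transform of a function \(u\) with \(u_{\tau\tau}=1/\varphi\).
Adding a linear function to \(u\) amounts to acting by \(\bbR_{>0}\subset\bbC^*\).

The class determines affine functions \(\ell_j\), positive on \([0,1]\), and constants \(\sigma_j\) with the sign of the scalar curvature of \(B_j\).
Set
\[ P=\tau^{n_0-1}(1-\tau)^{n_1-1}\prod_j\ell_j^{d_j},
\qquad
\sigma=\frac{n_0(n_0-1)}{\tau}+\frac{n_1(n_1-1)}{1-\tau}+\sum_j\frac{\sigma_j}{\ell_j}. \]
The volume form pushes forward to a multiple of \(P\,d\tau\), and the scalar curvature is the smooth function
\begin{equation}
\label{eq_scal}
S(\varphi)=\sigma-\frac{(P\varphi)_{\tau\tau}}{P}.
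\end{equation}

\subsection{On extremal metrics}

There is a unique \(\Theta\in C^\infty([0,1])\) satisfying \eqref{eq_boundary} for which \(S(\Theta)\), defined by \eqref{eq_scal}, is affine.
Up to normalization, \(P\Theta\) is the extremal polynomial of the class.

\begin{thm}[{\cite[Theorem~2]{ACGT}}]
\label{thm_ACGT}
An admissible class contains an extremal metric if and only if \(\Theta>0\) on \((0,1)\).
In that case \(\Theta\) is the profile of an extremal metric.
\end{thm}

\subsection{On the Calabi flow}

We use three results of Chen and He.

\begin{thm}[{\cite[Theorem~3.2, Corollary~5.3 and Theorem~1.2]{CH08}}]
\label{thm_CH}
On a compact Kähler manifold:
\begin{enumerate}
\item the Calabi flow has a unique smooth short-time solution from any smooth metric;
\item a solution on a bounded interval \([0,T)\) with uniformly bounded Ricci curvature extends past \(T\);
\item if the initial potential is close enough in \(C^{3,\alpha}\) to that of a constant scalar curvature metric, then the flow exists for all time and converges to a constant scalar curvature metric.
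\end{enumerate}
\end{thm}

The flow preserves admissibility (compare \cite[Proposition~2.2]{Hua15}).
Indeed, a potential depending only on \(\tau\) is the same as a \(U(n_0)\times U(n_1)\)-invariant function on a fiber of \(X\to B\).
By \eqref{eq_scal}, the scalar curvatures of \(X\) and of the fiber differ by terms involving at most three derivatives of this function.
The flow thus reduces to an invariant, strictly parabolic equation on the fiber.
Its local solution is invariant, and gives the Calabi flow on \(X\) by uniqueness.

The Legendre transform reverses the sign of time derivatives.
After multiplying time by a positive constant, we therefore have \((1/\varphi)_t=-S_{\tau\tau}\), that is,
\begin{equation}
\label{eq_flow}
\varphi_t=\varphi^2S_{\tau\tau}.
\end{equation}

We also use the interior estimates for linear equations \(w_t+A\Delta^2w+Lw=k\) on Euclidean domains, where \(L\) has order at most three, all coefficients are bounded and \(\inf A>0\) \cite{Sol65}.
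The \(W^{4,1}_q\) estimates hold for \(1<q<\infty\) when \(A\) is uniformly continuous.
The Schauder estimates hold when the coefficients and \(k\) are Hölder continuous.

\section{Dissipation of the Liouville energy}
\label{sec_proof}

Near \(\tau=0\) we write \(\varphi=\tau h\) and \(h=1+v\), so that \(v=0\) is the flat model.
We work in the variable \(s=\log\tau\), and \emph{primes denote derivatives with respect to \(s\)}.
We also write \(D=\partial_s=\tau\partial_\tau\).
Set
\[ f=v'-v,\qquad Y=f''+f'=v'''-v', \]
and, for a positive integer \(n\),
\[ Z_n=(D+n)(D+n-1)f=Y+(n-1)(2f'+nf). \]

Let \(\mathcal V\) be the set of smooth, compactly supported functions \(v\) of \(\tau\in[0,\infty)\) such that \(v(0)=0\) and \(v>-1\).
As \(\tau\to0\), such a function satisfies \(v=O(\tau)\) and \(f=O(\tau^2)\), and so do the \(s\)-derivatives of \(v\) and \(f\) respectively.
Write \(\av{F}=\int_{\bbR}Fe^{-2s}\,ds\), and for \(v\in\mathcal V\) define
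\[ E(v)=\int_{\bbR}\frac{v'^2+v^2}{h}\,ds,
\qquad
N(v)=\av{h(Y^2+f'^2+f^2)+f^2+|v|^3}. \]
One has \(E(v)=\int(\varphi_\tau-1)^2\varphi^{-1}d\tau\).
Up to a constant factor, this is the Dirichlet integral of the logarithm of the conformal factor of the metric on \(\bbC\) with profile \(\varphi\), that is, its Liouville energy.

We will see that, for the \(U(n)\)-invariant flow on \(\bbC^n\), the time derivative of \(E\) is \(-2\av{hYZ_n}\).
The heart of the paper is the following inequality.

\begin{thm}
\label{thm_main}
There exists \(\varepsilon>0\) such that, for all \(v\in\mathcal V\) and \(n\in\{1,2,3\}\),
\[ \av{hYZ_n}\geq\varepsilon N(v). \]
\end{thm}

We begin by deriving the result on the flow from it.

\begin{proof}[Proof of Theorem~\ref{thm_flow}]
Let \([0,T)\) be the maximal interval of existence.
By Theorem~\ref{thm_ACGT}, we have to exclude the first of the following situations and prove convergence in the second:
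\begin{enumerate}
\item[(a)] \(T<\infty\);
\item[(b)] \(T=\infty\) and \(\Theta>0\) on \((0,1)\).
\end{enumerate}
Fix \(0<t_0<t_1<t_2<T\).
All constants below are independent of time.

\smallskip
\emph{Step 1: estimates away from the fixed submanifolds.}
Let \((\cdot,\cdot)\) and \(\|\cdot\|\) refer to \(L^2(P\,d\tau)\).
Let \(\Phi\) be the initial profile in case (a), and \(\Phi=\Theta\) in case (b).
As in \cite{Sze09}, consider
\[ H=\int_0^1\Big(\frac{\Phi}{\varphi}-1-\log\frac{\Phi}{\varphi}\Big)P\,d\tau\geq0. \]
The functions \(\varphi_t\) and \(\varphi-\Phi\) vanish to second order at both ends.
Integrating by parts in \eqref{eq_scal} and \eqref{eq_flow} gives
\[ \frac{d}{dt}\|S\|^2=-2\|\varphi_t/\varphi\|^2,
\qquad
\frac{dH}{dt}=-(S,S-S(\Phi)). \]
Hence \(\|S\|\) is bounded, and so is \(H\) in case (a).
In case (b), \(S-S(\Theta)\) is orthogonal to affine functions, so that
\[ -\frac{dH}{dt}=\|S-S(\Theta)\|^2=\|S\|^2-\|S(\Theta)\|^2. \]
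Then \(H\) is again bounded, and \(\|S-S(\Theta)\|^2\) is nonincreasing and integrable in time, hence tends to zero.

Since \((P(\varphi-\Phi))_{\tau\tau}=-P(S-S(\Phi))\), the profile is bounded in \(C^1(K)\) for every compact interval \(K\subset(0,1)\).
In case (b) it converges to \(\Theta\) in \(C^1(K)\).
The bound on \(H\) bounds \(\int d\tau/\varphi\) over a neighborhood of \(K\).
For \(\tau_*\in K\) we have \(\varphi(\tau)\leq\varphi(\tau_*)+C|\tau-\tau_*|\) on that neighborhood, so \(\varphi(\tau_*)\) is bounded away from zero.

Moreover \(\varphi_t\in L^2(K\times[0,T))\).
Together with the Lipschitz bound in \(\tau\), this makes \(\varphi\) uniformly Hölder continuous in \(t\), with exponent \(1/3\).
The Schauder estimates for \eqref{eq_flow} now bound all derivatives of \(\varphi\) on \(K\times[t_0,T)\).

\smallskip
\emph{Step 2: the energy inequality.}
The two ends play the same role.
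We work near \(\tau=0\), and put \(n=n_0\leq3\) and \(P=\tau^{n-1}P_1\).
Formula \eqref{eq_scal} becomes
\begin{equation}
\label{eq_local}
S=S_0-\frac{1}{\tau P_1}(D+n)(D+n-1)(P_1v),
\end{equation}
where \(S_0\) and \(P_1>0\) are fixed smooth functions on \([0,1)\).
Set \(Z=-\tau^2S_\tau\).
Since \(DP_1=O(\tau)\), for \(\tau\leq1/2\) we have
\[ Z=Z_n+\rho,\qquad |\rho|\leq C\tau\,(|f'|+|f|+|v|+\tau), \]
and \eqref{eq_flow} reads
\begin{equation}
\label{eq_conservation}
(1/h)_t=(\tau^{-2}Z)'.
\end{equation}

Let \(\tau_0\leq1/4\), and let \(0\leq\chi\leq1\) be a cutoff function equal to \(1\) on \([0,\tau_0]\) and supported in \([0,2\tau_0]\).
Then \(\chi v\in\mathcal V\).
We write \(E(t)=E(\chi v)\) and \(N(t)=N(\chi v)\).

The first variation of the functional \(E\) is \(\int Mh^{-2}\,\delta h\,ds\), where
\[ M=h'^2-2hh''+h^2-1,\qquad M'=-2hY. \]
As \(\tau\to0\), \(M\) tends to zero while \(\tau^{-2}Z\) stays bounded.
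By \eqref{eq_conservation},
\[ \int_{\tau\leq\tau_0}Mh^{-2}h_t\,ds
=-2\int_{\tau\leq\tau_0}hYZ\,\tau^{-2}ds-\big(M\tau^{-2}Z\big)\big|_{\tau=\tau_0}. \]
By Step~1, everything that takes place on \([\tau_0,2\tau_0]\) is bounded for \(t\geq t_0\).
Applying Theorem~\ref{thm_main} to \(\chi v\), we get
\[ \frac{dE}{dt}\leq-2\varepsilon N+2N^{1/2}\Big(\int_{\tau\leq\tau_0}h\rho^2\tau^{-2}ds\Big)^{1/2}+C(\tau_0). \]
Separating the cases \(|v|\leq\tau\) and \(|v|\geq\tau\) shows that \(h(v^2+\tau^2)\leq4(\tau^2+|v|^3/\tau)\).
Thus
\begin{equation}
\label{eq_error}
\int_{\tau\leq\tau_0}h\rho^2\tau^{-2}ds\leq C(\tau_0N+1),
\end{equation}
with \(C\) independent of \(\tau_0\).
We fix \(\tau_0\) small enough to obtain
\begin{equation}
\label{eq_energy}
\frac{dE}{dt}\leq-\varepsilon N+C_1\qquad\text{on }[t_0,T).
\end{equation}

For \(r\leq\tau_0\), let \(E_r(t)\) be the part of the integral \(E(t)\) over \(\{\tau\leq r\}\).
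Since \((h-1-\log h)'=vv'/h\), we have
\begin{equation}
\label{eq_pointwise}
h-1-\log h\leq\tfrac12E_r(t)\qquad\text{on }\{\tau\leq r\}.
\end{equation}

\smallskip
\emph{Step 3: there is no concentration.}
We claim that
\begin{equation}
\label{eq_small}
\lim_{\tau\to0}\ \sup_{t_1\leq t<T}|v(\tau,t)|=0.
\end{equation}

In case (a), \eqref{eq_energy} shows that \(E\) is bounded and that \(N\) is integrable on \([t_0,T)\).
By \eqref{eq_pointwise}, \(h\) is bounded above and away from zero on \(\{\tau\leq\tau_0\}\).
On this set \(v\) is then bounded in \(H^1(ds)\), and \(\int Z^2\tau^{-2}ds\leq C(N+1)\) by \eqref{eq_error}.

Take any sequences \(r_k\to0\) and \(\theta_k\in[t_1,T)\), and let \(I_k=[\theta_k-r_k^2,\theta_k]\).
Then \(\delta_k=\int_{I_k}(N+1)\,dt\) tends to zero, and there is \(\theta_k^*\in I_k\) with \(r_k^2N(\theta_k^*)\leq\delta_k\).
For \(s\in[-1,1]\), put
\[ h_k(s)=h(r_ke^s,\theta_k),\qquad h_k^*(s)=h(r_ke^s,\theta_k^*). \]
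Both sequences are relatively compact in \(C^0([-1,1])\).
As \(\int_{-1}^1|h_k^*-1|^3ds\leq e^2\delta_k\), the second one converges uniformly to \(1\).
For \(\zeta\in C_c^\infty(-1,1)\), equation \eqref{eq_conservation} gives
\[ \Big|\int\zeta\Big(\frac1{h_k}-\frac1{h_k^*}\Big)ds\Big|
\leq\frac{C_\zeta}{r_k}\int_{I_k}(N+1)^{1/2}dt\leq C_\zeta\,\delta_k^{1/2}. \]
Hence \(h_k\) also converges uniformly to \(1\), which proves \eqref{eq_small}.

In case (b), let \(E^\infty\) and \(E_r^\infty\) be the values of \(E\) and \(E_r\) for the profile \(\Theta\).
By Step~1, \(E(t)-E_r(t)\to E^\infty-E_r^\infty\) for each \(r>0\).
From \(v'=v+f\) and \(v^2\leq\tau^2+|v|^3/\tau\) we get
\[ \sup_{\tau\leq r}v^2\leq\int_{\tau\leq r}(v^2+v'^2)\,ds\leq Cr(N+1). \]
Along a sequence of times tending to infinity on which \(N\) is bounded, we thus have \(E_r=O(r)\) uniformly, and so \(E\to E^\infty\).

It follows that for each \(\delta>0\) and all large \(t\), the inequality \(E(t)\geq E^\infty+\delta\) forces \(\varepsilon N(t)\geq C_1+1\), and then \(dE/dt\leq-1\) by \eqref{eq_energy}.
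Therefore \(\limsup E(t)\leq E^\infty\), and \(\limsup E_r(t)\leq E_r^\infty\).
The latter tends to zero with \(r\).
By \eqref{eq_pointwise} and smoothness on compact time intervals, \eqref{eq_small} holds.

\smallskip
\emph{Step 4: smoothness up to the fixed submanifolds.}
As in \cite[Section~2]{OAI}, we regard \(w=P_1v/\tau\) as a smooth radial function of \(y\in\bbR^{2n+4}\), with \(\tau=|y|^2\).
On such functions \(D=\frac12y\cdot\nabla\) and \(\Delta=4\tau^{-1}D(D+n+1)\).
The operator \(\Gamma=(D+n+1)(D+n)\) therefore satisfies
\[ \partial_\tau\Gamma=\tfrac14\Delta(D+n),\qquad \partial_\tau^2\Gamma=\tfrac1{16}\Delta^2. \]
By \eqref{eq_local}, \(S=S_0-P_1^{-1}\Gamma w\), and \eqref{eq_flow} becomes
\[ w_t=h^2P_1S_{\tau\tau}=-h^2\big(\tfrac1{16}\Delta^2w+Lw+k\big), \]
where \(L\) is a fixed operator of order three with smooth coefficients and \(k\) is a fixed smooth function.

By Step~1 and \eqref{eq_small}, \(h^2\) is uniformly continuous, bounded and bounded away from zero on \(\{|y|^2\leq\tau_0\}\times[t_1,T)\).
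Also \(|w|\leq C|y|^{-2}\), which is square integrable near the origin since \(2n+4\geq6\).
Iterating the interior \(W^{4,1}_q\) estimates and the Sobolev embedding bounds \(w\) in a Hölder space.
Then \(h=1+|y|^2w/P_1\) is Hölder continuous as well, and the Schauder estimates bound all derivatives of \(w\) near \(y=0\) for \(t\geq t_2\).
For radial functions, this bounds all derivatives with respect to \(\tau\).

We have shown that, for \(t\in[t_2,T)\), the profiles are bounded in \(C^\infty([0,1])\) and satisfy \(\varphi\geq C^{-1}\tau(1-\tau)\).
They lie in a compact set of profiles, so the curvature of the corresponding metrics is bounded.
In case (a) this contradicts Theorem~\ref{thm_CH}.
In case (b), Step~1 now gives \(\varphi\to\Theta\), and hence \(1/\varphi-1/\Theta\to0\), in \(C^\infty([0,1])\).
The functions \(u\) then converge modulo affine functions, and the metrics converge smoothly modulo \(\bbR_{>0}\subset\bbC^*\).
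\end{proof}

We turn to Theorem~\ref{thm_main}.
The integrand \(hYZ_n\) has no sign for \(n>1\), and we will make it positive by adding terms with nonpositive integral.
This way of organizing integrations by parts is classical for fourth order equations, see \cite{JM06}.
Here the added terms are defined piecewise, according to the signs of several quantities, and one of them is not an exact derivative.

Two elementary inequalities are needed.
In them, \(h>0\) and \(f\in\bbR\) are independent variables, and
\[ v=h-1,\qquad g=f-1,\qquad p=v+f=h+g. \]
We write \(x_+=\max(x,0)\), and \(\gtrsim\) for an inequality up to a positive universal factor.
Set
\[ W=6hf^2+12f^2-10f^3,\qquad G=(1+h)f^2+\frac{p_+^4}{h}. \]
Let \(R\) be the \(C^1\) function of \(f\) equal to \(0\) for \(f\leq0\), to \(\frac92f^2(3-2f)\) on \([0,1]\), and to \(\frac92\) for \(f\geq1\).
For \(0\leq f\leq1\),
\begin{equation}
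\label{eq_R}
R_f=27f(1-f),\qquad W+2R=(6h+39-28f)f^2.
\end{equation}
All decimal numbers below are exact.

\begin{lem}
\label{lem_neg}
For \(g<0\),
\[ U_-:=W+2R+5v_+^2(v+3f)+\frac{13}{3}p_+^3-\frac{p_+^4}{h}-\frac{121\,p_+^4}{8(h+p_+)}\ \gtrsim\ G. \]
\end{lem}

\begin{proof}
Here \(f<1\) and \(p<h\).
The last three terms of \(U_-\) therefore add up to at least \(-\frac{17}{4}p_+^3\), and \(G\leq(1+h)f^2+p_+^3\).
In each of the following four cases we obtain a lower bound which dominates the latter expression.

If \(h\leq1\), then \(p_+\leq f_+\).
For \(f\leq0\) we have \(U_-=W\geq(6h+12)f^2\).
For \(f>0\), \eqref{eq_R} gives \(U_-\geq(6h+6)f^2\).

If \(h>1\) and \(f\geq0\), then \(W+2R\geq f^2+6vf^2+16f^3\) by \eqref{eq_R}, so
\begin{align*}
U_-&\geq f^2+5v^3+15v^2f+6vf^2+16f^3-\tfrac{17}{4}(v+f)^3\\
&=f^2+\tfrac34v^3+\tfrac94f\big(v-\tfrac32f\big)^2+\tfrac{107}{16}f^3.
\end{align*}

If \(h>1\) and \(f\leq-v\), then \(p_+=0\) and
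\[ U_-=18f^2+6vf^2+10|f|^3+5v^3-15v^2|f|\geq(18+v)f^2. \]

Finally, if \(h>1\) and \(-v\leq f\leq0\), put \(z=p/v\in[0,1]\).
Replacing \(h\) by \(v\) in the denominators gives \(U_-\geq18f^2+v^3Q(z)\), where
\[ Q(z)=6-27z+36z^2-\frac{17}{3}z^3-z^4-\frac{121z^4}{8(1+z)}. \]
Since \(z/(1+z)\leq(4+9z)/25\),
\begin{align*}
Q(z)&\geq6-27z+36z^2-8.1z^3-6.5z^4\\
&=(2z-1)^2(5.3-3.65z-1.625z^2)+(1.825z^2-2.15z+0.7).
\end{align*}
The first summand is nonnegative on \([0,1]\) and the second is larger than \(1/20\).
Thus \(U_-\geq18f^2+v^3/20\), while \(|f|\) and \(p\) are at most \(v\).
\end{proof}

\begin{lem}
\label{lem_pos}
For \(g\geq0\),
\begin{align*}
U_+:={}&\frac{3g^4}{4h}+\frac{20}{3}g^3+\Big(\frac{23}{4}h-18\Big)g^2+(12h-10h^2-6)g\\
&+6h-\frac{11}{3}h^3+11+5v_+^2(v+3+3g)\ \gtrsim\ G.
\end{align*}
\end{lem}

\begin{proof}
From \(g^2\leq g^4/h+h\) and \(hg^2\leq g^4/h+h^3\) we see that \(1+v_+^3+g^4/h\gtrsim G\).
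It is thus enough to show
\[ U_+\geq\frac16+v_+^3+\frac{g^4}{100h}. \]

If \(h\geq1\), substituting \(h=1+v\) gives
\[ U_+=\frac{3g^4}{4h}+\frac43v^3+\frac{23}{4}v(g-1)^2+5g\Big(v-\frac25\Big)^2+\frac{20}{3}g\Big(g-\frac32\Big)^2+q, \]
where
\begin{align*}
q&=4v^2+\tfrac{15}{2}vg+\tfrac{31}{4}g^2-\tfrac{43}{4}v-\tfrac{99}{5}g+\tfrac{40}{3}\\
&\geq\big(2v+\tfrac{15}{8}g-\tfrac{43}{16}\big)^2+4.2g^2-9.8g+6.1>\tfrac13.
\end{align*}

If \(\frac12\leq h\leq1\), then \(12h-10h^2\geq2\), \(6h-\frac{11}{3}h^3\geq\frac73\) and \(0.74\,g^4/h+\frac{23}{4}hg^2\geq4g^3\).
Using also \(g(g-\frac54)^2\geq0\), we get
\[ U_+-\frac{g^4}{100h}\geq\frac{32}{3}g^3-18g^2-4g+\frac{40}{3}\geq\frac23(13g^2-31g+20)>1. \]

If \(h\leq\frac12\), then \(12h-10h^2\geq7h\) and \(6h-\frac{11}{3}h^3\geq5h\).
Moreover
\[ 0.74\frac{g^4}{h}+h\Big(\frac{23}{4}g^2+7g+5\Big)\geq g^2\sqrt{17.02g^2+20.72g+14.8}\geq g^2\Big(\frac{11}{3}g+\frac72\Big), \]
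where the last step holds because \(3.5g^2-5g+2.55>0\).
Using \(g(g-1)^2\geq0\), we get
\[ U_+-\frac{g^4}{100h}\geq\frac{31}{3}g^3-\frac{29}{2}g^2-6g+11\geq\frac{37}{6}g^2-\frac{49}{3}g+11\geq\frac{41}{222}>\frac16. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let \(v\in\mathcal V\).
With the notation above,
\[ h'=p,\qquad g'=f',\qquad f''=Y-f'. \]
Write \(\partial F=F'-2F\).
If \(F\) is locally Lipschitz, vanishes for large \(s\), and \(F,F'=O(\tau^3)\) as \(\tau\to0\), then \(\av{\partial F}=0\).
These conditions hold for every \(F\) used below.

For \(F=h(f'^2+nff'+nf^2)+n(\frac12f^2-\frac13f^3)\), direct differentiation gives
\[ hY(2f'+nf)-\partial F=\big((3-n)h-g\big)f'^2+\frac n6W. \]
Consequently
\begin{align}
\label{eq_three}
\av{hYZ_3}&=\av{hY^2-2gf'^2+W},\\
\label{eq_two}
3\av{hYZ_2}&=\av{3hY^2+3(h-g)f'^2+W}.
\end{align}

We first treat \(n=3\).
Let
\[ J=(9h-3g)(f'_+)^2-6hf'_+Y, \]
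where \(f'_+=(f')_+\).
For a smooth, bounded, nonincreasing function \(\psi\) of \(g\),
\[ \partial\big(3\psi h(f'_+)^2\big)=3\psi_g\,h(f'_+)^3-\psi J, \]
so \(\av{\psi J}\leq0\).
By dominated convergence, \(\av{\mathbf 1_{\{g<0\}}J}\leq0\).

Next, define two locally Lipschitz functions of \((h,g)\) by
\begin{align*}
a&=2p_+^2+3hg_+,\\
c&=\frac{13}{3}p_+^3+5v_+^3-R+3h^2g_++hg_+^2-\frac{17}{3}g_+^3-\frac{g_+^4}{2h},
\end{align*}
and set
\[ \Lambda=hY^2-2gf'^2+W+\partial(af'+c)+\mathbf 1_{\{g<0\}}J. \]
By \eqref{eq_three}, \(\av{hYZ_3}\geq\av{\Lambda}\).
We claim that, almost everywhere,
\begin{equation}
\label{eq_claim}
\Lambda\gtrsim hY^2+hf'^2+G.
\end{equation}
With partial derivatives taken in the variables \((h,g)\), we have
\begin{equation}
\label{eq_chain}
\partial(af'+c)=aY+a_gf'^2+(pa_h-3a+c_g)f'+pc_h-2c.
\end{equation}
Since \(f'=0\) almost everywhere on \(\{g=0\}\), we may use the formulas for \(g>0\) on that set.
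There are three cases.

\smallskip
\emph{Case \(g\geq0\).}
Here
\[ a=2h^2+7gh+2g^2,\qquad
c=\frac{13}{3}h^3+16gh^2+14g^2h-\frac43g^3-\frac{g^4}{2h}+5v_+^3-\frac92. \]
Put \(\kappa=7h+2g\) and \(\eta=g^2/(2h)-g-h\).
One computes
\[ a_g-2g=\kappa,\qquad pa_h-3a+c_g=-2\kappa\eta, \]
and
\begin{align*}
W&=6h+12gh+6g^2h+2-6g-18g^2-10g^3,\\
pc_h-2c&=\frac{13}{3}h^3+13gh^2+18g^2h+\frac{50}{3}g^3+\frac{3g^4}{2h}+\frac{g^5}{2h^2}+5v_+^2(v+3+3g)+9,\\
\frac{a^2}{4h}&=h^3+7gh^2+\frac{57}{4}g^2h+7g^3+\frac{g^4}{h},\\
\kappa\eta^2&=7h^3+16gh^2+4g^2h-7g^3-\frac{g^4}{4h}+\frac{g^5}{2h^2}.
\end{align*}
The sum of the first two lines minus the last two is \(U_+\).
Hence
\begin{equation}
\label{eq_squares}
\Lambda=h\Big(Y+\frac{a}{2h}\Big)^2+\kappa(f'-\eta)^2+U_+.
\end{equation}
As \(g\) and \(h\) are at most \(p\), we have \(G\gtrsim a^2/h+h\eta^2\).
Since \(\kappa\geq h\), Lemma~\ref{lem_pos} gives \eqref{eq_claim}.

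\smallskip
\emph{Case \(g<0\) and \(f'\leq0\).}
For \(g<0\) we have \(a=2p_+^2\) and
\begin{gather*}
\kappa:=a_g-2g=2(h+|p|),\qquad pa_h-3a+c_g=11p_+^2-R_f,\\
pc_h-2c=\tfrac{13}{3}p_+^3+5v_+^2(v+3f)+2R.
\end{gather*}
The term \(-R_ff'\) is nonnegative.
Dropping it and completing the squares,
\[ \Lambda\geq h\Big(Y+\frac{p_+^2}{h}\Big)^2+\kappa\Big(f'+\frac{11p_+^2}{2\kappa}\Big)^2+U_-, \]
and Lemma~\ref{lem_neg} gives \eqref{eq_claim}.

\smallskip
\emph{Case \(g<0\) and \(f'>0\).}
The same formulas apply, but now \(J\) contributes:
\[ \Lambda=h\Big(Y-3f'+\frac{p_+^2}{h}\Big)^2+(4p_++5|g|)f'^2+(17p_+^2-R_f)f'+U, \]
where \(U\geq U_-\) is obtained from \(U_-\) by deleting its last term.
Note that \(4p_++|g|/5\geq h/5\).
If \(f\leq0\), then \(R_f=0\) and we use Lemma~\ref{lem_neg}.
If \(0<f<1\), then \(|g|=1-f\), and by \eqref{eq_R},
\[ R_ff'\leq\tfrac{24}{5}|g|f'^2+38f^2(1-f),\qquad U-38f^2(1-f)\geq(6h+1)f^2+3p_+^3. \]
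In both situations
\[ \Lambda\gtrsim h\Big(Y-3f'+\frac{p_+^2}{h}\Big)^2+hf'^2+G, \]
which implies \eqref{eq_claim}.

\smallskip
The only term of \(N(v)\) not yet controlled is \(\av{|v|^3}\).
Since \(\partial|v|^3=|v|^3+3v|v|f\), the Cauchy-Schwarz inequality gives
\[ \av{|v|^3}\leq9\av{|v|f^2}\leq9\av{G}. \]
We have proved \(\av{hYZ_3}\gtrsim N(v)\).

Now \(N(v)\gtrsim\av{hZ_3^2}\), so the Cauchy-Schwarz inequality turns this estimate into
\begin{equation}
\label{eq_one}
\av{hY^2}\gtrsim N(v).
\end{equation}
As \(Z_1=Y\), this is the case \(n=1\).

For \(n=2\), formula \eqref{eq_chain} gives \(\partial\big(\frac12g_+^2f'+\frac12g_+^3\big)=\frac12g_+^2Y+g_+f'^2-g_+^3\).
By \eqref{eq_three} and \eqref{eq_two},
\[ 3\av{hYZ_2}-\av{hY^2}\geq\av{\Lambda+hY^2+(3h-g+g_+)f'^2+\tfrac12g_+^2Y-g_+^3}. \]
The last integrand is clearly nonnegative where \(g<0\).
Where \(g\geq0\), we have \(\frac12g^2\leq\frac14a\) and \(a^2\geq28g^3h\).
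By \eqref{eq_squares}, the integrand is then at least
\[ h\Big(Y+\frac{a}{2h}\Big)^2+hY^2+\frac12g^2Y-g^3
\geq\frac{2a^2-(a+\frac12g^2)^2}{8h}-g^3
\geq\frac{7a^2}{128h}-g^3\geq0. \]
Thus \(3\av{hYZ_2}\geq\av{hY^2}\), and \eqref{eq_one} completes the proof.
\end{proof}

\section{Examples}
\label{sec_examples}

\subsection{Projective spaces}

Take \(B\) to be a point.
Admissible metrics are then the \(U(n_0)\times U(n_1)\)-invariant Kähler metrics on \(\bbP^{n_0+n_1-1}\), and \(\Theta=\tau(1-\tau)\) is the Fubini-Study profile.
The singular flow of \cite{OAI} has \((n_0,n_1)=(10,1)\).
For \((n_0,n_1)=(3,1)\) we obtain the opposite conclusion, and it persists under small perturbations without symmetry.

\begin{cor}
Fix a Kähler class on \(\bbP^3\).
There is a \(C^\infty\)-open set of metrics in this class, containing all \(U(3)\)-invariant ones, from which the Calabi flow exists for all time and converges to a Fubini-Study metric.
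The same holds for \(U(3)\times U(2)\) acting on \(\bbP^4\) and for \(U(3)\times U(3)\) acting on \(\bbP^5\).
\end{cor}

\begin{proof}
Start from an invariant metric.
By Theorem~\ref{thm_flow}, after a finite time and an automorphism, the flow enters an open neighborhood of the Fubini-Study metric on which Theorem~\ref{thm_CH}(3) applies.
A smooth solution on a compact time interval depends continuously on its initial data, so the same is true for nearby initial metrics.
The limit has constant scalar curvature in a multiple of the first Chern class.
It is therefore Kähler-Einstein, hence Fubini-Study.
\end{proof}

\subsection{Bases of nonnegative scalar curvature}

When all \(\sigma_j\) are nonnegative, every admissible class contains an extremal metric.
This goes back to Hwang \cite{Hwa94} and Guan \cite{Gua95}.
It can be checked quickly with the convexity argument of \cite[Lemma~3.3]{Del}.

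Indeed, \(\sigma\) is then convex on \((0,1)\), and \((P\Theta)_{\tau\tau}=P(\sigma-S(\Theta))\) with \(S(\Theta)\) affine.
So there are \(0\leq\tau_-\leq\tau_+\leq1\) such that \(P\Theta\) is concave on \([\tau_-,\tau_+]\) and convex on the two remaining intervals.
By \eqref{eq_boundary}, \(P\Theta\) vanishes at \(0\) and \(1\) and is positive near them.
Convexity makes it positive on \((0,\tau_-]\) and \([\tau_+,1)\), and concavity makes it positive in between.
Theorem~\ref{thm_flow} yields the following.

\begin{cor}
If the local factors of \(B\) have nonnegative scalar curvature and \(n_0,n_1\leq3\), then the Calabi flow from every admissible metric exists for all time and converges, modulo automorphisms, to an extremal metric.
\end{cor}

For instance, let \(j\leq2\) and \(m\geq j+2\).
The blow-up of \(\bbP^m\) along a linear \(\bbP^j\) is the bundle \(\bbP(\cO^{\oplus(j+1)}\oplus\cO(-1))\) over \(\bbP^{m-j-1}\).
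The corollary applies to all of its \(U(j+1)\times U(m-j)\)-invariant Kähler metrics.

\subsection{Classes without extremal metrics}

Let \(B\) be a curve of genus \(\gamma\), let \(\mathcal L\) be a line bundle of degree one on \(B\), and let \(X=\bbP(\cO^{\oplus n_0}\oplus\mathcal L^{\oplus n_1})\) with \(n_0,n_1\leq3\).
Up to scale, admissible classes correspond to \(\ell_1=\tau+\lambda\) with \(\lambda>0\), and then \(\sigma_1=2-2\gamma\).

Fix \(\lambda\).
By linearity, \(P\Theta=F_0+(2-2\gamma)F_1\), where \(F_0\) and \(F_1\) do not depend on \(\gamma\).
The function \(F_1\) vanishes with its derivative at \(0\) and \(1\), and
\[ (F_1)_{\tau\tau}=P\Big(\frac1{\ell_1}-A_1\Big), \]
where \(A_1\) is the orthogonal projection of \(1/\ell_1\) onto affine functions in \(L^2(P\,d\tau)\).
The function \(1/\ell_1-A_1\) is strictly convex and orthogonal to affine functions, so its signs are successively \(+\), \(-\), \(+\).
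As above, \(F_1>0\) on \((0,1)\).

For large \(\gamma\), the function \(\Theta\) therefore takes negative values, and the class contains no extremal metric by Theorem~\ref{thm_ACGT}.
The Calabi flow from any admissible metric in this class still exists for all time, by Theorem~\ref{thm_flow}.

\end{document}
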